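\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\dif}{\mathrm d}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\title{Parallel transport along continuous paths and the central extension of the continuous loop group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the connected Lie groups for which parallel transport extends from smooth to all continuous paths, compatibly with concatenation, smooth maps and gauge transformations. They are exactly the groups of polynomial growth. For every other group an obstruction occurs on a path of finite $p$-variation, for each $p>2$. As an application we show that the Kac--Moody extension of a smooth loop group extends, as a central extension of abstract groups, to all continuous loops. On $\alpha$-H\"older loops such an extension can be compatible with the diffeomorphisms of the circle if and only if $\alpha>1/2$.\\[0.5em]
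MSC classes: 22E67, 60L20, 53C29
\end{abstract}

\section*{Introduction}

Line integrals and parallel transport are canonically defined along paths of finite $p$-variation with $p<2$, by the work of Young \cite{You36} and Lyons \cite{Lyo94}. Beyond this threshold they cease to be continuous functions of the path (see also \cite{Lyo91}). Rough path theory \cite{Lyo98} restores continuity by adding data to the path. Such data can be found above any H\"older path \cite{LV07}, but not canonically. Chevyrev and Ferrucci \cite{CF26} have recently studied how consistently they can be chosen for all paths at once. They prove non-existence results for bounded L\'evy areas subject to requirements of locality or time-translation invariance, and show that boundedness cannot be dropped from these results.

The same threshold appears in the theory of loop groups. The Kac--Moody extension of the group $LG$ of smooth loops in a compact Lie group is built from the cocycle $\oint\langle\xi,\dif\zeta\rangle$. By way of the restricted general linear group it extends to bounded loops of Sobolev class $H^{1/2}$, and this is the largest class to which that construction applies \cite[Chapter 6]{PS86}. The class contains all $\alpha$-H\"older loops only when $\alpha>1/2$. The cocycle is unbounded in the uniform norm, so there is no corresponding topological extension of the group of continuous loops.

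These obstructions are analytic. They leave open whether the algebraic laws themselves remain consistent for continuous paths: can parallel transport be defined so as to obey the rules of calculus, and does the Kac--Moody extension extend as a group? We answer both questions, for which we know of no earlier answer. The first depends on the structure group. Transport exists for groups of polynomial growth, which include the compact and the nilpotent ones, and for no others. The closest earlier result is the treatment of unbounded L\'evy areas in \cite{CF26}. Ours covers iterated integrals of all orders and non-abelian holonomy, with naturality under all smooth maps. Our non-existence statements assume no boundedness, continuity or measurability. The existence statements use the axiom of choice, and the objects they produce come with no regularity.

The analytic input is a Morse--Sard theorem relative to a Young path, which we deduce from Yomdin's estimate on near-critical values \cite{Yom83}. The rest is algebraic. We regard a parallel transport as a point of the torsor of isomorphisms that preserve all horizontal tensors. This idea belongs to differential Galois theory and the Tannakian formalism, and it is used to define integration in \cite{Del89,Bes02}.

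In Section~\ref{sec:dif} we introduce differentials of continuous functions and prove that only the constants have zero differential (Theorem~\ref{thm:sard}). In Section~\ref{sec:transport} we study linear equations written in these differentials and classify the groups that admit a parallel transport (Theorem~\ref{thm:main}). A consequence is that rough path lifts cannot be chosen compatibly with smooth maps, even above a single path (Corollary~\ref{cor:rough}). In Section~\ref{sec:loops} we construct the central extension of the continuous loop group (Theorem~\ref{thm:loop}) and find the H\"older exponents for which it can be made equivariant (Theorem~\ref{thm:equiv}).

\section{Differentials of continuous functions}\label{sec:dif}

Let $I$ be a compact interval and $C(I)$ the algebra of continuous real functions on it. We call a continuous path \emph{Young} if it has finite $p$-variation for some $p<2$. The following is the module of differentials of $C(I)$ as a $C^\infty$-ring \cite{DK84}, with the identities of Young integration imposed in addition.

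\begin{defn}[Differentials]\label{def:omega}
Let $\Omega(I)$ be the $C(I)$-module generated by symbols $\dif f$, one for each $f\in C(I)$, subject to the following relations.
\begin{description}
\item[Chain rule.] $\dif(F(f_1,\ldots,f_n))=\sum_k\partial_kF(f_1,\ldots,f_n)\,\dif f_k$ for all $F\in C^\infty(\R^n)$.
\item[Young relations.] $\sum_kf_k\,\dif g_k=0$ whenever the $f_k,g_k$ are Young and $\sum_k\int_s^tf_k\,\dif g_k=0$ for all $[s,t]\subseteq I$.
\end{description}
\end{defn}

The chain rule makes $\dif$ an $\R$-linear derivation. By means of a cut-off, it also applies to functions $F$ that are only defined near the image of $(f_1,\ldots,f_n)$. There are restriction maps $\Omega(I)\to\Omega(I')$ for $I'\subseteq I$.

Let $X\colon I\to M$ be a continuous path in a manifold and $\alpha$ a smooth 1-form on $M$. Write $\alpha$ as a finite sum $\sum_ka_k\,\dif h_k$ and set
\[
X^*\alpha:=\sum_ka_k(X)\,\dif(h_k(X))\in\Omega(I).
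\]
To see that this is independent of the expression, embed $M$ in a Euclidean space, compose the $a_k,h_k$ with a tubular retraction and apply the chain rule. It follows that $X^*(F^*\alpha)=(F\circ X)^*\alpha$ for smooth maps $F$.

We need to know that these relations do not collapse. We use the following form of the quantitative Sard theorem \cite{Yom83}. For a ball $B\subset\R^N$, an integer $k>N$ and a function $H\in C^k(B)$,
\begin{equation}\label{eq:yomdin}
\operatorname{Leb}\{H(x)\mid x\in B,\ |DH(x)|\le\varepsilon\}\le C\varepsilon^{(k-N)/(k-1)},\qquad 0<\varepsilon\le1,
\end{equation}
where $C$ depends only on $N$, $k$, the radius of $B$ and a bound for $\|H\|_{C^k(B)}$. Note that the exponent tends to $1$ as $k\to\infty$.

\begin{thm}[Kernel of the differential]\label{thm:sard}
If $f\in C(I)$ and $\dif f=0$ in $\Omega(I)$, then $f$ is constant.
\end{thm}
\begin{proof}
In the free module on the symbols, $\dif f$ is a $C(I)$-linear combination of finitely many relations. Take the distinct functions occurring in them, starting with $f$, as the coordinates of a path $X$ in some $\R^n$. Let $Y$ consist of the coordinates that occur in the Young relations. It has finite $p$-variation for some $p<2$.

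Each instance of the chain rule is the differential, evaluated along $X$, of a smooth function
\[
R_j(x)=x_k-F(x_{k_1},\ldots,x_{k_m})
\]
that vanishes along $X$. Each Young relation is the value along $Y$ of a 1-form $\vartheta_i$ with linear coefficients whose integral along $Y$ vanishes on every subinterval. We therefore have an identity of covectors
\[
\dif x_1=\sum_jb_j(u)\,DR_j(X_u)+\sum_ia_i(u)\,\vartheta_i(Y_u),\qquad u\in I,
\]
with $a_i,b_j$ continuous. Introduce a new coordinate $\beta_j$ for each $b_j$ and put $H:=x_1-\sum_j\beta_jR_j(x)$. Let $Z$ consist of the $b_j$ and of the coordinates of $X$ not in $Y$. Since $R_j(X_u)=0$,
\begin{equation}\label{eq:H}
H(Z_u,Y_u)=f(u),\qquad DH(Z_u,Y_u)=\sum_ia_i(u)\,\vartheta_i(Y_u).
\end{equation}

Let $[s,t]\subseteq I$, and let $r>0$ be small and at least the $p$-variation of $Y$ on $[s,t]$. The constants below do not depend on $s,t,r$. Young's estimate \cite{You36} and the vanishing of $\int\vartheta_i$ give
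\begin{equation}\label{eq:young}
|Y_u-Y_s|\le r,\qquad|\vartheta_i(Y_s)(Y_u-Y_s)|\le Cr^2,\qquad u\in[s,t].
\end{equation}
Choose a linear isomorphism $\Lambda$ such that
\[
r^{-2}|\Lambda w|^2+r^{-4}\sum_i|\vartheta_i(Y_s)\Lambda w|^2=|w|^2\quad\text{for all }w.
\]
Then $|\Lambda|\le r$ and $|\vartheta_i(Y_s)\Lambda|\le r^2$, and hence $|\vartheta_i(Y_u)\Lambda|\le Cr^2$ for $u\in[s,t]$. Put $w_u:=\Lambda^{-1}(Y_u-Y_s)$. By \eqref{eq:young}, the points $(Z_u,w_u)$ lie in a fixed ball. On this ball each $C^k$ norm of
\[
\widetilde H(z,w):=H(z,Y_s+\Lambda w)
\]
is bounded independently of $s,t,r$. By \eqref{eq:H}, $\widetilde H(Z_u,w_u)=f(u)$ and $|D\widetilde H(Z_u,w_u)|\le Cr^2$.

Fix $q\in(p,2)$. For $k$ large, \eqref{eq:yomdin} shows that $f([s,t])$ has measure at most $Cr^q$. This set is an interval, so
\[
|f(t)-f(s)|\le C\|Y\|^q_{p\text{-var};[s,t]}
\]
for all short intervals $[s,t]$. Since $q>p$, the sum of the right hand side over a partition tends to $0$ with the mesh. Hence $f$ is constant.
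\end{proof}

\section{Parallel transport along continuous paths}\label{sec:transport}

\begin{defn}[Transport rule]\label{def:rule}
Let $G$ be a Lie group with Lie algebra $\g$. A \emph{transport rule} for $G$ assigns an element $P(A,X)\in G$ to every smooth $\g$-valued 1-form $A$ on a manifold $M$ and every continuous path $X\colon[s,t]\to M$, with the following properties.
\begin{description}
\item[Multiplicativity.] $P(A,X)=P(A,X|_{[u,t]})\,P(A,X|_{[s,u]})$ for $s<u<t$.
\item[Naturality.] $P(F^*A,X)=P(A,F\circ X)$ for smooth maps $F$.
\item[Gauge covariance.] $P(\dif g\,g^{-1}+\Ad_gA,X)=g(X_t)\,P(A,X)\,g(X_s)^{-1}$ for smooth $g\colon M\to G$.
\item[Consistency.] If $X$ is Young, then $P(A,X)=U_t$, where $U$ solves the Young equation $\dif U=A(\dif X)\,U$ with $U_s=1$.
\end{description}
\end{defn}

By subdividing paths and using local trivialisations, a transport rule defines parallel transport in every principal $G$-bundle with connection. Recall that a connected Lie group has polynomial volume growth if and only if all eigenvalues of $\ad\xi$ are purely imaginary for every $\xi\in\g$ \cite{Gui73,Jen73}.

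\begin{thm}[Existence of transport rules]\label{thm:main}
A connected Lie group admits a transport rule if and only if it has polynomial growth.
\end{thm}

We first work with algebraic groups, by which we mean Zariski closed subgroups of some $GL_n(\R)$. Homomorphisms and representations of such groups are understood to be algebraic. We call an algebraic group \emph{distal} if it is a semidirect product $K\ltimes N$ with $K$ compact and $N$ unipotent. Every semidirect product of a compact Lie group with a simply connected nilpotent Lie group has such a structure. In particular $\R^m$, viewed as a unipotent group, and the circle $\T$ are distal. We use three standard facts (see \cite{OV90} for the underlying structure theory).
\begin{enumerate}
\item[(G1)] Products and algebraic subgroups of distal groups are distal. The image of a distal group under a homomorphism is Zariski closed and distal.
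\item[(G2)] Every representation of a distal group has an invariant flag whose successive quotients carry invariant inner products.
\item[(G3)] Every algebraic subgroup of a distal group is the stabiliser of a vector in some representation.
\end{enumerate}
For (G3), Chevalley's theorem gives a line $\R v$ with the required stabiliser. By (G2) the stabiliser acts on this line by $\pm1$, so $v\otimes v$ will do.

\begin{defn}[Connections and solutions]
A \emph{connection} is a distal group $G$ together with a finite formal sum $A=\sum_k\xi_kf_k\,\dif g_k$, where $\xi_k\in\g$ and $f_k,g_k\in C(\R)$. It defines an element of $\Omega([s,t])\otimes\g$ for all $s<t$. A \emph{solution} on $[s,t]$ is a continuous path $Z\colon[s,t]\to V$ in a representation $V$ of $G$ such that $\dif Z=AZ$ in $\Omega([s,t])\otimes V$. We put
\[
\cT_{st}(A):=\{g\in G\mid gZ_s=Z_t\text{ for all solutions $Z$ on $[s,t]$, in all representations}\}.
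\]
\end{defn}

Solutions restrict to subintervals, so
\begin{equation}\label{eq:mult}
\cT_{ut}(A)\,\cT_{su}(A)\subseteq\cT_{st}(A),\qquad s<u<t.
\end{equation}
Direct sums of solutions are solutions. So is $\Psi(Z)$, if $Z$ is a solution with values in a $G$-invariant submanifold and $\Psi$ is a smooth equivariant map from that submanifold to another representation. Indeed, after extending $\Psi$ smoothly to a neighbourhood of the image of $Z$, we have
\[
\dif\Psi(Z)=D\Psi(Z)AZ=A\Psi(Z).
\]

\begin{lem}\label{lem:orbit}
Every solution takes its values in a single $G$-orbit, and this orbit is an embedded submanifold.
\end{lem}
\begin{proof}
We first show that a solution $Z$ which vanishes at one time vanishes identically. Let $(V_j)$ be a flag as in (G2), and suppose that $Z$ takes values in $V_j$. Its image $\overline Z$ in $V_j/V_{j-1}$ satisfies $\dif|\overline Z|^2=2\langle\overline Z,A\overline Z\rangle=0$. By Theorem~\ref{thm:sard}, $|\overline Z|$ is constant and hence zero. Thus $Z$ takes values in $V_{j-1}$, and we conclude by descending induction.

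Now let $Z$ be any solution and fix a time $u$. The ideal of polynomials vanishing on $GZ_u$ is generated by a finite-dimensional $G$-invariant space $W$. Evaluation is an equivariant polynomial map $\Psi\colon V\to W^*$. The solution $\Psi(Z)$ vanishes at $u$, and therefore everywhere. So $Z$ stays in the Zariski closure of $GZ_u$.

Since $u$ is arbitrary, the orbits of the points $Z_u$ under the complexification of $G$ all have the same closure. Hence they coincide. The real points of this complex orbit form an embedded submanifold in which every $G$-orbit is open. As the image of $Z$ is connected, it lies in one of them.
\end{proof}

\begin{lem}\label{lem:torsor}
The set $\cT_{st}(A)$ is non-empty, and is a left coset of an algebraic subgroup of $G$. For every homomorphism $\varphi\colon G\to G'$ of distal groups,
\[
\varphi(\cT_{st}(A))=\cT_{st}(\varphi_*A).
\]
\end{lem}
\begin{proof}
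Let $H$ be the intersection of the stabilisers of $Z_s$ over all solutions $Z$ on $[s,t]$. By the descending chain condition on algebraic subgroups, and by taking a direct sum, $H$ is the stabiliser of $Z^0_s$ for a single solution $Z^0$. By Lemma~\ref{lem:orbit}, the elements sending $Z^0_s$ to $Z^0_t$ form a coset $gH$. For any other solution $Z$, the same lemma applied to $Z^0\oplus Z$ shows that some element of $gH$ sends $Z_s$ to $Z_t$. All of them then do so, because $H$ fixes $Z_s$. Hence $\cT_{st}(A)=gH$.

A solution for $\varphi_*A$ is a solution for $A$ in the pulled back representation. Therefore $\cT_{st}(\varphi_*A)=\varphi(g)H'$, where $H'\supseteq\varphi(H)$ is the corresponding subgroup of $G'$. By (G1) and (G3), $\varphi(H)$ is the stabiliser in $G'$ of a vector $v$. The map $\Psi(hZ^0_s):=\varphi(h)v$ is well defined, smooth and equivariant on the orbit $GZ_s^0$. Thus $\Psi(Z^0)$ is a solution for $\varphi_*A$ that starts at $v$, and so $H'\subseteq\varphi(H)$.
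\end{proof}

It remains to choose points in all of these cosets consistently. For connections $A_1,\ldots,A_m$ with groups $G_1,\ldots,G_m$, we write $A_1\oplus\cdots\oplus A_m$ for the connection with group $G_1\times\cdots\times G_m$.

\begin{defn}[Coherent family]
Let $\cS$ be a set of connections. A \emph{coherent family} on $\cS$ consists of elements $P_{st}(A)$, for $A\in\cS$ and $s<t$, such that $P_{st}(A)=P_{ut}(A)P_{su}(A)$ for $s<u<t$ and
\[
(P_{st}(A_1),\ldots,P_{st}(A_m))\in\cT_{st}(A_1\oplus\cdots\oplus A_m)\quad\text{for all }A_1,\ldots,A_m\in\cS.
\]
\end{defn}

It is enough to check this for distinct $A_1,\ldots,A_m$, by Lemma~\ref{lem:torsor} applied to diagonal embeddings.

\begin{lem}\label{lem:props}
A coherent family has the following properties. The connections are taken in $\cS$, and identities between them are only assumed on $[s,t]$.
\begin{enumerate}
\item If $A'=\varphi_*(A_1\oplus\cdots\oplus A_m)$ for a homomorphism $\varphi$, then $P_{st}(A')=\varphi(P_{st}(A_1),\ldots,P_{st}(A_m))$. In particular, $P_{st}(A)$ only depends on the class of $A$ in $\Omega([s,t])\otimes\g$.
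\item If $g\colon[s,t]\to G$ is continuous and $\dif g=A'g-gA$, then $P_{st}(A')=g_tP_{st}(A)g_s^{-1}$.
\item If $U\colon[s,t]\to G$ is continuous and $\dif U=AU$, then $P_{st}(A)=U_tU_s^{-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
For 1., apply Lemma~\ref{lem:torsor} to the homomorphism $(\mathrm{id},\varphi)$. For 2., note that $g$ is a solution for $A'\oplus A$ in the representation $(h',h)\cdot z=h'zh^{-1}$ of $G\times G$ on matrices. For 3., $U$ is a solution in the representation by left multiplication.
\end{proof}

\begin{lem}\label{lem:extend}
Let $A$ be a connection with group $G$. Let $N\subseteq G$ be a normal, abelian, unipotent algebraic subgroup, and $\pi\colon G\to G/N$ the quotient map. If $\pi_*A\in\cS$, then every coherent family on $\cS$ extends to $\cS\cup\{A\}$.
\end{lem}
\begin{proof}
The group $N$ is a vector space on which $G$ acts linearly by conjugation. Hence the fibres $E_{st}:=\pi^{-1}(P_{st}(\pi_*A))$ are affine spaces, and the multiplication maps $E_{ut}\times E_{su}\to E_{st}$ are affine.

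For a finite direct sum $B$ of members of $\cS$, let $P_{st}(B)$ be the corresponding tuple, and put
\[
L_{st}(B):=\{g\in E_{st}\mid(g,P_{st}(B))\in\cT_{st}(A\oplus B)\}.
\]
This is a fibre of the map $\cT_{st}(A\oplus B)\to\cT_{st}(\pi_*A\oplus B)$, which is onto by Lemma~\ref{lem:torsor}. It is therefore a coset of an algebraic subgroup of $N$, that is, a non-empty affine subspace of $E_{st}$. These subspaces decrease as summands are added to $B$. By finiteness of dimension, their intersection $L_{st}$ is a non-empty affine subspace. By \eqref{eq:mult}, $L_{ut}L_{su}\subseteq L_{st}$.

We need to solve
\[
g_{st}\in L_{st},\qquad g_{st}=g_{ut}g_{su},\qquad s<u<t.
\]
In affine coordinates this is a system of inhomogeneous linear equations over $\R$, each involving finitely many unknowns. By extension of linear functionals, such a system is solvable as soon as all its finite subsystems are. A finite subsystem involves finitely many times $t_0<\cdots<t_n$. To solve it, choose any point of each $L_{t_{k-1}t_k}$ and take products.
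\end{proof}

\begin{prop}\label{prop:coherent}
There is a coherent family on the set of all connections such that
\begin{equation}\label{eq:exp}
P_{st}(i\alpha)=\exp(iP_{st}(\alpha))
\end{equation}
for every connection $\alpha$ with group $\R$. Here $i\alpha$ is regarded as a connection with group $\T$.
\end{prop}

The identity \eqref{eq:exp} is not an instance of Lemma~\ref{lem:props}, because the exponential $\R\to\T$ is not algebraic.

\begin{proof}
Start from the trivial group. Lemma~\ref{lem:extend} and Zorn's lemma give a coherent family on all connections with group $\R$. By Lemma~\ref{lem:props}, it amounts to linear functionals $\int_s^t\colon\Omega([s,t])\to\R$ that are additive in the interval and satisfy $\int_s^t\dif f=f(t)-f(s)$.

We claim that if $A$ has a connected abelian group $G$, then
\begin{equation}\label{eq:abelian}
\exp\Big(\int_s^tA\Big)\in\cT_{st}(A).
\end{equation}
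Let $Z$ be a solution. By Lemma~\ref{lem:orbit} it lies in an orbit $G/H$; let $\mathfrak h$ be the Lie algebra of $H$. The orbit is covered by charts $\kappa$ with values in $\g/\mathfrak h$ in which $v'=\exp(\kappa(v')-\kappa(v))v$. On an interval $[u,u']$ during which $Z$ stays in one chart, the chain rule gives $\dif\kappa(Z)=A$ modulo $\mathfrak h$. Applying $\int_u^{u'}$, we obtain $Z_{u'}=\exp(\int_u^{u'}A)Z_u$. The claim follows by subdividing $[s,t]$.

Next we add all connections with compact group at once. The unknowns $P_{st}(A)$ range over a product of compact groups. Coherence and \eqref{eq:exp} are closed conditions, so by Tychonoff's theorem it suffices to satisfy finitely many of them. These involve times $t_0<\cdots<t_n$, real connections $\alpha=(\alpha_1,\ldots,\alpha_m)$, the connections $i\alpha$, and finitely many further connections with compact groups, whose direct sum we call $B$. By \eqref{eq:abelian} for $\R^m\times\T^m$, on each interval $[t_{k-1},t_k]$ the pair $(\int\alpha,\exp i\!\int\alpha)$ belongs to $\cT(\alpha\oplus i\alpha)$. By Lemma~\ref{lem:torsor} it lifts to $\cT(\alpha\oplus i\alpha\oplus B)$. Products of these lifts satisfy the given conditions, by \eqref{eq:mult}.

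Finally, extend the resulting family to a maximal one by Zorn's lemma. Suppose a connection is missing, and choose one whose group has a unipotent radical of least dimension. This radical is non-trivial. Lemma~\ref{lem:extend}, with $N$ its centre, contradicts maximality.
\end{proof}

The next statement shows that the restriction on the group is necessary.

\begin{prop}[The obstruction]\label{prop:spiral}
Suppose that $\ad\xi$ has an eigenvalue with non-zero real part for some $\xi\in\g$, and let $p>2$. Then no assignment $P(A,X)$, defined on continuous paths of finite $p$-variation, is both natural and gauge covariant.
\end{prop}
\begin{proof}
Changing the sign of $\xi$ if necessary, we find $\zeta\in\g$ with $\exp\zeta\ne1$ such that $e^{\tau\ad\xi}\zeta$ and all its derivatives decay exponentially as $\tau\to+\infty$. Fix $\beta\in(1/p,1/2)$. Let $M$ be the disc $r<1/2$ in the plane, with polar coordinates $(r,\theta)$. Let $X\colon[0,1]\to M$ run along the spiral $r=\theta^{-\beta}$, from a large value of $\theta$ to $X_1=0$. Its $n$-th turn has length and radius $O(n^{-\beta})$, so $X$ has finite $p$-variation.

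Put $\tau(\theta):=\theta^{1-2\beta}/(1-2\beta)$ and $\alpha:=r^2\dif\theta=x_1\dif x_2-x_2\dif x_1$. Then $\dif\tau=\alpha$ at each point of the spiral. Let $\chi$ be a smooth function supported in $(-1,1)$ and equal to $1$ near $0$. Define
\[
\sigma:=\sum_\theta\chi(\theta-r^{-1/\beta})\,e^{\tau(\theta)\ad\xi}\zeta,
\]
where the sum is over the determinations of the polar angle; at most one term is non-zero. Each derivative of $\sigma$ is bounded by a power of $1/r$ times $\exp(-cr^{2-1/\beta})$, with $c>0$. Since $2-1/\beta<0$, $\sigma$ extends smoothly to $M$ and is flat at $0$.

Let $g:=\exp\sigma$, $A:=\xi\alpha$ and $A':=\dif g\,g^{-1}+\Ad_gA$. Near the spiral we have $g=e^{\tau\xi}e^\zeta e^{-\tau\xi}$, so
\[
\dif g\,g^{-1}=(\xi-\Ad_g\xi)\,\dif\tau.
\]
Hence $A'=A$ at every point of the spiral. Both forms vanish at $0$.

Let $\Theta$ be the $\g$-valued form $a_1\dif x_1+a_2\dif x_2$ on $M\times\g^2$. Then $A=F^*\Theta$, where $F(x)$ consists of $x$ and the two coefficients of $A$ at $x$. Likewise $A'=F'^*\Theta$. We have just shown that $F\circ X=F'\circ X$. Naturality and gauge covariance would therefore give
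\[
P(A,X)=P(A',X)=g(X_1)\,P(A,X)\,g(X_0)^{-1}.
\]
This is impossible, because $g(X_1)=1$ while $g(X_0)$ is conjugate to $\exp\zeta\ne1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Proposition~\ref{prop:spiral}. For sufficiency, fix a family as in Proposition~\ref{prop:coherent}.

Suppose first that $G$ is distal. Extend $X\colon[s,t]\to M$ to $\R$ by constants, and set $P(A,X):=P_{st}(X^*A)$. By part 1 of Lemma~\ref{lem:props}, this is well defined, multiplicative and natural. Part 2 gives gauge covariance. If $X$ is Young, the solution of the Young equation is a Young path, and it satisfies $\dif U=(X^*A)U$ by the Young relations. Part 3 then gives consistency.

Now let $G$ be simply connected and of polynomial growth. The nilshadow construction (\cite{AG66}, \cite[Chapter II]{DER03}) provides a torus $T$ of automorphisms of $G$ such that $\widehat G:=G\rtimes T$ is isomorphic to $K\ltimes N$, with $K$ compact and $N$ simply connected nilpotent. Thus $\widehat G$ is distal, and $G$ is the kernel of a continuous homomorphism $\pi\colon\widehat G\to T$.

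The restriction of $\pi$ to $N$ lifts to a $K$-invariant homomorphism into the Lie algebra $\mathfrak t$ of $T$. Hence $\pi=\chi\cdot\exp\psi$, where $\chi\colon\widehat G\to T$ is an algebraic homomorphism trivial on $N$, and $\psi\colon\widehat G\to\mathfrak t$ is one trivial on $K$. If $A$ is $\g$-valued, then $\chi_*A+\psi_*A=0$. By Lemma~\ref{lem:props} and \eqref{eq:exp},
\[
\pi(P(A,X))=\exp\Big(\int_s^tX^*\chi_*A\Big)\exp\Big(\int_s^tX^*\psi_*A\Big)=1.
\]
So the rule for $\widehat G$ restricts to a rule for $G$.

Finally, for a general connected $G$ of polynomial growth, project the rule for its universal cover. Only gauge covariance needs checking. By multiplicativity and naturality we may assume that $M$ is a ball, and then $g$ lifts to the universal cover.
\end{proof}

\begin{expl}[Line integrals and iterated integrals]\label{ex:line}
For $G=\R$ we obtain an integral $\int_X\alpha$ of smooth 1-forms along all continuous paths. It is linear in $\alpha$, additive in the interval and natural. It satisfies $\int_X\dif h=h(X_t)-h(X_s)$, and it agrees with Young's integral on Young paths. The free nilpotent groups give iterated integrals of all orders along all continuous paths, satisfying Chen's identity and the shuffle relations. The different orders are compatible by Lemma~\ref{lem:props}.
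\end{expl}

Integrals with these properties cannot be supplied by rough paths. We write $F_*\boldsymbol X$ for the pushforward of a weakly geometric rough path by a smooth map, as in \cite{CDLR22}.

\begin{cor}\label{cor:rough}
The spiral $X$ of Proposition~\ref{prop:spiral} has no weakly geometric rough path lift $\boldsymbol X$, of any roughness, such that $F_*\boldsymbol X$ depends only on $F\circ X$ for smooth $F$.
\end{cor}
\begin{proof}
Take $G=SL_2(\R)$. Let $P(A,\boldsymbol X)$ be the terminal value of the solution, started at $1$, of the linear equation driven by the rough integral of $A$ along $\boldsymbol X$. The pushforward--pullback adjunction of \cite[Section 2]{CDLR22} gives $P(F^*\Theta,\boldsymbol X)=P(\Theta,F_*\boldsymbol X)$. The change of variable formula for rough differential equations proved there gives gauge covariance. If $F_*\boldsymbol X=F'_*\boldsymbol X$ for the two maps in the proof of Proposition~\ref{prop:spiral}, we reach the same contradiction.
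\end{proof}

\section{Central extensions of continuous loop groups}\label{sec:loops}

In this section $G$ is a compact, simple, simply connected Lie group, $S^1=\R/2\pi\Z$ and $LG=C^\infty(S^1,G)$. We recall the construction of \cite[\S4.4]{PS86}. An invariant inner product on $\g$ defines a closed left-invariant 2-form on $LG$ by
\[
\omega(\xi,\zeta)=\frac1{2\pi}\oint\langle\xi,\dif\zeta\rangle.
\]
We assume that $\omega/2\pi$ is integral; the level is otherwise arbitrary. The \emph{Kac--Moody extension} $\widetilde{LG}$ of $LG$ by $\T$ consists of classes of pairs $(\ell,z)$, where $\ell$ is a piecewise smooth path in $LG$ starting at $1$ and $z\in\T$. Two pairs with the same endpoint are identified when their second components differ by the factor $\exp(i\int_S\omega)$, where $S$ is a surface bounded by the two paths. The product of $(\ell,z)$ and $(\ell',z')$ is $(\ell'',zz')$, where $\ell''$ is $\ell$ followed by the left translate of $\ell'$ by the endpoint of $\ell$.

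We will express this structure through line integrals, and then replace these by the integrals of Example~\ref{ex:line}. By a \emph{tube} we mean an open set $W\subseteq S^1\times M$. A loop $X\colon S^1\to M$ \emph{lies in} $W$ if its graph $\widehat X\colon[0,2\pi]\to S^1\times M$ does. Every continuous loop in $W$ lies in a smaller tube whose fibres are geodesically convex balls centred along a smooth loop. We call such tubes \emph{convex}.

\begin{defn}[Functions of integral type]
A $\T$-valued function $\Phi$ on the smooth loops in a tube $W$ is \emph{of integral type} if every continuous loop $X$ in $W$ lies in a tube $W'\subseteq W$ carrying a smooth 1-form $\eta$ such that
\[
\Phi(Y)=\exp\Big(i\int_{\widehat Y}\eta\Big)\quad\text{for all smooth loops $Y$ in $W'$}.
\]
In this case we put $\overline\Phi(X):=\exp(i\int_{\widehat X}\eta)$.
\end{defn}

\begin{lem}\label{lem:transfer}
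The function $\overline\Phi$ is well defined and extends $\Phi$. The operation $\Phi\mapsto\overline\Phi$ respects products and constants. It commutes with composition by smooth maps between tubes that preserve the coordinate in $S^1$.
\end{lem}
\begin{proof}
Let $\eta$ be the difference of two admissible forms, restricted to a convex tube containing $X$. Then $\int_{\widehat Y}\eta\in2\pi\Z$ for every smooth loop $Y$ in the tube, so the first variation of this integral vanishes. A smooth loop passes through each point of the tube with any prescribed velocity. Hence $\dif\eta(w,\partial_\theta+v)=0$ for all vectors $v,w$ tangent to $M$, and so $\dif\eta=0$.

By Example~\ref{ex:line}, the integral of a closed form is a sum of increments of local primitives. It is therefore a homotopy invariant of the loop. As $X$ is homotopic to a smooth loop in the tube, $\int_{\widehat X}\eta\in2\pi\Z$. Thus $\overline\Phi$ is well defined. The other statements follow from consistency, linearity and naturality of the integral.
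\end{proof}

\begin{thm}[Extension to continuous loops]\label{thm:loop}
There is a central extension of abstract groups
\[
1\to\T\to\widetilde{CG}\to C(S^1,G)\to1
\]
whose restriction to $LG$ is $\widetilde{LG}$.
\end{thm}
\begin{proof}
Fix $\rho>0$ smaller than the injectivity radius of $G$. For $\gamma\in LG$, let $U_\gamma$ be the set of continuous loops $f=\gamma\exp\xi$ with $\sup|\xi|<\rho$. It is the set of loops in a tube, and the $U_\gamma$ cover $C(S^1,G)$.

Choose a path $\ell_\gamma$ from $1$ to $\gamma$, with $\ell_1$ constant. For smooth $f\in U_\gamma$, let $s_\gamma(f)\in\widetilde{LG}$ be the class of $(\ell,1)$, where $\ell$ is $\ell_\gamma$ followed by $u\mapsto\gamma\exp(u\xi)$, $0\le u\le1$. Define $\T$-valued functions by
\[
s_\gamma(f)=c_{\gamma\gamma'}(f)\,s_{\gamma'}(f),\qquad
s_\gamma(f)\,s_{\gamma'}(f')=m_{\gamma\gamma'}^{\gamma''}(f,f')\,s_{\gamma''}(ff').
\]
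Their domains are the smooth loops in certain tubes in $S^1\times G$ and $S^1\times G^2$.

We claim that these functions are of integral type. Let $\Phi$ be one of them. By the definition of $\widetilde{LG}$, we have $\Phi(Y)=\exp(i\int_S\omega)$ for any surface $S$ bounded by a closed path of the form
\[
u\mapsto\big(\theta\mapsto F(u,\theta,Y(\theta))\big).
\]
Here $F$ does not depend on $Y$. It is continuous, and smooth for $u$ in each of finitely many closed subintervals.

Restrict to a convex tube with central loop $Y^0$. Let $v\mapsto k(v,\theta,x)$, $0\le v\le1$, be the geodesic from $Y^0(\theta)$ to $x$, and put
\[
\Psi(u,v,\theta,x):=F(u,\theta,k(v,\theta,x)).
\]
We may take $S$ to be a fixed surface for $Y^0$, together with the cylinder $(u,v)\mapsto\Psi(u,v,\cdot,Y(\cdot))$. Up to orientation, the integral of $\omega$ over this cylinder is $\int_{\widehat Y}\eta$, where
\[
\eta:=\frac1{2\pi}\iint\big\langle\Psi^{-1}\partial_u\Psi,\ \dif_{(\theta,x)}(\Psi^{-1}\partial_v\Psi)\big\rangle\,\dif u\,\dif v
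\]
is a smooth 1-form on the tube. The fixed surface contributes a constant, which we absorb by adding a multiple of $\dif\theta$ to $\eta$. This proves the claim.

Define $\widetilde{CG}$ to be the set of triples $(\gamma,f,z)$ with $f\in U_\gamma$ and $z\in\T$, with the identifications and the product
\begin{align*}
(\gamma,f,z)&\sim(\gamma',f,z\,\overline c_{\gamma\gamma'}(f)),\\
(\gamma,f,z)(\gamma',f',z')&:=(\gamma'',ff',zz'\,\overline m_{\gamma\gamma'}^{\gamma''}(f,f')).
\end{align*}
Here $\gamma''$ is any smooth loop with $ff'\in U_{\gamma''}$.

We must check that $\sim$ is an equivalence relation, that the product respects it and does not depend on $\gamma''$, that the product is associative, and that $(1,1,1)$ is a unit. Each of these conditions is an identity, on a tube in some $S^1\times G^k$, between products of the functions $\overline c$ and $\overline m$ composed with pointwise group operations. For instance, associativity reads
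\[
\overline m(f,f')\,\overline m(ff',f'')=\overline m(f',f'')\,\overline m(f,f'f''),
\]
with the appropriate indices. The identities hold for smooth loops because $\widetilde{LG}$ is a group. By Lemma~\ref{lem:transfer}, they hold for continuous loops.

The product is $\T$-equivariant in each variable and covers the product of $C(S^1,G)$. Hence inverses exist and $\T$ is central. Over $LG$, the map $(\gamma,f,z)\mapsto z\,s_\gamma(f)$ is an isomorphism onto $\widetilde{LG}$.
\end{proof}

The group $\mathrm{Diff}^+(S^1)$ of orientation-preserving smooth diffeomorphisms acts on $LG$ preserving $\omega$, and hence acts on $\widetilde{LG}$. Call a central extension of $C^\alpha(S^1,G)$ by $\T$ \emph{equivariant} if, for each $\phi\in\mathrm{Diff}^+(S^1)$, the automorphism $f\mapsto f\circ\phi$ lifts to an automorphism fixing $\T$ pointwise.

\begin{thm}[The threshold for equivariance]\label{thm:equiv}
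Let $0<\alpha<1$. The Kac--Moody extension is the restriction of an equivariant central extension of the abstract group $C^\alpha(S^1,G)$ if and only if $\alpha>1/2$.
\end{thm}
\begin{proof}
Let $\alpha>1/2$, and restrict $\widetilde{CG}$ to $C^\alpha(S^1,G)$. On these loops $\overline c$ and $\overline m$ are given by Young integrals. They are therefore continuous in the $C^\beta$ topology for $1/2<\beta<\alpha$, and in this topology smooth loops are dense. In $\widetilde{LG}$ the map $\phi$ sends $s_\gamma(f)$ to $\lambda_\gamma s_{\gamma\circ\phi}(f\circ\phi)$, where $\lambda_\gamma\in\T$ does not depend on $f$. By density, $(\gamma,f,z)\mapsto(\gamma\circ\phi,f\circ\phi,\lambda_\gamma z)$ is a well defined automorphism of the restricted extension.

For the converse it suffices, by restriction, to exclude $\alpha=1/2$. Suppose an equivariant extension exists. Choose $\xi\in\g\setminus\{0\}$ and $w\in G$ with $\Ad_w\xi=-\xi$; a coroot and its Weyl reflection will do. For real $f,g\in C^{1/2}(S^1)$, let $b(f,g)\in\T$ be the commutator of lifts of the commuting loops $e^{f\xi}$ and $e^{g\xi}$. The map $b$ is a homomorphism in each variable and is invariant under $\mathrm{Diff}^+(S^1)$. For smooth $f,g$, integrating $\omega$ over a parallelogram gives
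\begin{equation}\label{eq:comm}
b(f,g)=\exp\Big(\pm\frac{i\langle\xi,\xi\rangle}{2\pi}\oint f\,\dif g\Big),
\end{equation}
with a sign fixed by the orientation convention.

We first show that $b(f,g)=1$ if $f$ and $g$ have disjoint supports. Choose $k\in LG$ equal to $w$ on the support of $f$ and to $1$ on the support of $g$. Put $a:=e^{f\xi/2}$. Then $e^{f\xi}=aka^{-1}k^{-1}$, and both $a$ and $k$ commute with $e^{g\xi}$. Taking commutators of lifts with a lift of $e^{g\xi}$ is a homomorphism from the centraliser of $e^{g\xi}$ to $\T$. It is trivial on commutators, as required.

Next, for $\mu(\theta):=4\theta$ we show that
\begin{equation}\label{eq:cover}
b(f\circ\mu,g\circ\mu)=b(f,g)^4.
\end{equation}
By a fine smooth partition of unity and the previous paragraph, we may assume that $f$ and $g$ are supported in one closed arc $J\ne S^1$. The restriction of $\mu$ to each of the four components of $\mu^{-1}(J)$ extends to some $\phi_j\in\mathrm{Diff}^+(S^1)$. Then $f\circ\mu=\sum_jf\circ\phi_j$, and likewise for $g$. Terms with different indices have disjoint supports, so \eqref{eq:cover} follows from invariance.

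Finally, as in Young's counterexample \cite{You36}, we use lacunary series. For $\lambda\in\R$ the functions
\[
f:=\lambda\sum_{n\ge0}2^{-n}\cos(4^n\theta),\qquad g:=\sum_{n\ge0}2^{-n}\sin(4^n\theta)
\]
are $1/2$-H\"older. Write $f=f_0+f_1$ and $g=g_0+g_1$, where
\[
f_0=\lambda\cos\theta,\quad g_0=\sin\theta,\quad f_1=\tfrac12f\circ\mu,\quad g_1=\tfrac12g\circ\mu.
\]
By \eqref{eq:cover}, $b(f_1,g_1)=b(f/2,g/2)^4=b(f,g)$. The rotation by $\pi$ changes the signs of $f_0,g_0$ and fixes $f_1,g_1$. Hence $b(f_0/2,g_1)$ equals its own inverse, and so $b(f_0,g_1)=1$. In the same way $b(f_1,g_0)=1$. Expanding, we find
\[
b(f,g)=b(f_0,g_0)\,b(f,g).
\]
Thus $b(f_0,g_0)=1$ for every $\lambda$, which contradicts \eqref{eq:comm}.
\end{proof}

We close with two comments on the scope of these results.

\begin{rem}[No topological extension]
The word ``abstract'' cannot be removed from Theorem~\ref{thm:loop}. If the extension were topological and had a local section continuous for the uniform topology, then \eqref{eq:comm} would be continuous at $(0,0)$ in the uniform norm. The pairs $n^{-1/2}(\lambda\cos n\theta,\sin n\theta)$ show that it is not.
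\end{rem}

\begin{rem}[Smoothness]
The proof of Theorem~\ref{thm:sard} needs derivatives of arbitrarily high order, because there is no bound on the number of auxiliary functions. This is unavoidable. For each finite $k$, Whitney \cite{Whi35} constructs a $C^k$ function of sufficiently many variables that is not constant on an arc of critical points. The theorem would therefore be false if the chain rule in Definition~\ref{def:omega} were imposed for all $C^k$ functions.
\end{rem}

\end{document}
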